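\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
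\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Artin points on ordinary eigenvarieties of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nearly ordinary Galois deformation spaces of totally real fields, for an arbitrary semisimple group, at totally odd Artin points. When the induced adjoint representation is irreducible, we resolve the singularity at every such point, regular at $p$ or not. Its multiplicity is a product of local Segre numbers, and a single family passes through it, except for $\PGL_2$ over $\Q$. At $p$-regular points we give a group-theoretic criterion for the weight map to be \'etale. We deduce $R=T$ theorems for unitary eigenvarieties without residual hypotheses. The proofs rely on the recently announced algebraic independence of $p$-adic logarithms.
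\end{abstract}
\maketitle

\section*{Introduction}

Hida families \cite{Hi86} interpolate forms of cohomological weight, but they also pass through points whose Galois representation has finite image. At such a point the geometry is controlled by $p$-adic regulators of number fields. Bella\"iche and Dimitrov \cite{BD} proved that the eigencurve is smooth at $p$-regular classical points of weight one, and \'etale over the weight space unless the form has real multiplication by a field in which $p$ splits. Hilbert analogues are considered in \cite{BDF}. The $p$-irregular points, which account for trivial zeros of adjoint $p$-adic $L$-functions, are studied in \cite{DLR,BeD,BDP,BMP} over $\Q$, and by Betina, Dimitrov and Shih \cite{BDS} for Hilbert Eisenstein series.

These works concern $\GL_2$, and extending them meets two obstacles. The first is transcendental, since already the tangent space depends on Leopoldt's conjecture and on finer regulators. It is removed by the algebraic independence of $p$-adic logarithms, announced by OpenAI in December 2026 \cite{OAI} and recalled as Theorem~\ref{logs}. The second is geometric. At an irregular point the ordinary filtration moves in a flag variety, and no tangent space computation describes the local ring. The purpose of this paper is to deal with the second obstacle in every rank.

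Let $F$ be a totally real field of degree $d$, let $\Sigma_p$ be its set of places above $p$, and put $d_v=[F_v:\Q_p]$. Let $\bG$ be a split adjoint semisimple group over $\Q$ of rank $\ell\geqslant1$, with Lie algebra $\fg$, abstract Cartan group $T$, and flag variety $\Fl$ of dimension $\nu$. An \emph{Artin parameter} is a continuous homomorphism with finite image
\[ r:\rG_F\longrightarrow \Aut(\fg)(\Qb) \]
subject to two conditions. It is totally odd, that is, every complex conjugation fixes a subspace of $\fg$ of dimension $\nu$. Moreover $r(\rG_v)$ lies in a Borel subgroup of $\bG$ for each $v\in\Sigma_p$. We put $W=\Ind_F^{\Q}\fg$.

A \emph{refinement} of $r$ is a product $\cB=\prod_{v\in\Sigma_p}\cB_v$, where $\cB_v$ is a connected component of $\Fl^{\rG_v}$. It is \emph{regular} if $\cB$ is a point. For $\PGL_n$, a refinement is an ordering of the characters of $\rG_v$ for each $v$, and it is regular when these characters are distinct. A refinement determines homomorphisms $\chi_v:\rG_v\to T$. In \S\ref{sec:ring} we attach to $(r,\cB)$ the scheme $Z$ of deformations of $r$ equipped with Borel subgroups at $p$, and a reduced local ring $\cR$ which remembers only the deformation and its $T$-valued characters. Both lie over the weight ring $\varLambda$, a power series ring in $d\ell$ variables.

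For a positive root $\alpha$, let $\cL_\alpha$ be the line bundle on $\Fl$ whose fibre at $B$ is the graded piece of weight $\alpha$ of the nilradical of $\mathrm{Lie}\,B$. Put $m_{v,\alpha}=d_v+1$ if $\alpha\circ\chi_v$ is trivial, and $m_{v,\alpha}=d_v$ otherwise. Define
\begin{equation}\label{eq:ev}
 e_v=\int_{\cB_v}\prod_{\alpha>0}\bigl(1+c_1(\cL_\alpha)\bigr)^{-m_{v,\alpha}},
 \qquad e=\prod_{v\in\Sigma_p}e_v .
\end{equation}

\begin{theoremletter}\label{thmA}
Assume that $W$ is irreducible, and let $\cB$ be any refinement of $r$.
\begin{enumerate}
\item The ring $\cR$ is finite and torsion-free over $\varLambda$. Its generic rank and its Hilbert--Samuel multiplicity are both equal to $e$.
\item There is a projective birational morphism $\widetilde Z\to\Spec\cR$ with $\widetilde Z$ regular. Its closed fibre is a smooth divisor, which is a linear section of a projective bundle over $\cB$.
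\item If $d\ell\geqslant2$, then $\cR$ is a domain.
\item If $\cB$ is regular, then $\cR=\varLambda$. Otherwise $\cR$ is singular.
\end{enumerate}
\end{theoremletter}

For $\PGL_2$ one finds $e_v=2(d_v+1)$ at an irregular prime. For $F=\Q$ this agrees with the four branches obtained in \cite{BMP} under hypotheses on regulators. For $\PGL_3$, a prime of degree one at which $r$ is trivial contributes $e_v=60$.

At regular points the irreducibility of $W$ can be dropped. Let $H\supset F$ be a finite Galois extension of $\Q$ whose group $\Gamma$ is such that $\rG_\Q$ acts on $W$ through it, and let $c\in\Gamma$ be a complex conjugation. The nilradicals $\fn_v$ given by the refinement define a subspace $W_\fn=\bigoplus_v\Ind_{F_v}^{\Q_p}\fn_v$ of $W$.

\begin{theoremletter}\label{thmB}
Assume that $\fg^{\rG_F}=0$ and that $\cB$ is regular. Then $Z\to\Spec\varLambda$ is an isomorphism if, and only if,
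\begin{equation}\tag{G}\label{G}
 (1+c)a \text{ is injective on } W_\fn \text{ for some } a\in\Qb[\Gamma].
\end{equation}
Condition \eqref{G} holds if $\fg$ stays irreducible over the Galois closure of $F$. If $W$ is multiplicity free, it holds exactly when $\dim(W'\cap W_\fn)\leqslant\dim (W')^{c}$ for all subrepresentations $W'\subset W$.
\end{theoremletter}

For $\PGL_2$ over $\Q$ this gives back the exception of \cite{BD}.

Now let $K/F$ be a CM extension in which the places of $\Sigma_p$ split, and let $n\geqslant2$. Let $\rho:\rG_K\to\GL_n(\Qb_p)$ be irreducible with finite projective image, and such that $\rho^c\simeq\rho^\vee\otimes\epsilon^{1-n}$ through a symmetric pairing. Assume that $\rho$ is a sum of characters at a chosen place above each $v\in\Sigma_p$, and order these characters. We call such a datum an \emph{Artin point} $x$. It yields a refined Artin parameter for $\PGL_n$ (see \S\ref{sec:RT}). Under the customary assumption
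\begin{equation}\tag{U}\label{U}
 p \text{ is odd},\qquad K/F \text{ is unramified at all finite places},\qquad 4\mid nd,
\end{equation}
let $\cE$ be the ordinary eigenvariety, of some tame level, of the definite unitary group in $n$ variables which is quasi-split at all finite places.

\begin{theoremletter}\label{thmC}
Let $x$ be an Artin point such that either $W$ is irreducible, or $\cB$ is regular and \eqref{G} holds.
\begin{enumerate}
\item If \eqref{U} holds and $x\in\cE$, then $\widehat\cO_{\cE,x}\simeq\cR[[s_1,\dots,s_d]]$. Exactly one Hida family passes through $x$. The multiplicity of $\cE$ at $x$ and the local degree of the weight map both equal $e$.
\end{enumerate}
Assume moreover that $\rho$ is de Rham, $p\geqslant 2n+2$, $\zeta_p\notin K$, and $\bar\rho$ is irreducible over $K(\zeta_p)$.
\begin{enumerate}\setcounter{enumi}{1}
\item If \eqref{U} holds, $\rho$ is unramified at the inert places, and $\bar\rho$ is ordinarily automorphic, then $x\in\cE$ for some tame level.
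\item There is always a totally real extension $F'/F$ such that the restriction of $x$ to $KF'$ lies on an ordinary unitary eigenvariety over $F'$.
\end{enumerate}
\end{theoremletter}

The proof of Theorem~\ref{thmA} runs as follows. Units and $p$-units together show that $\rH^1(F,\fg)$ is a generic subspace of the local cohomology at $p$, for a $\Qb$-structure in which all ordinary conditions are algebraic. The use of algebraic independence to compute nearly ordinary tangent spaces of Artin representations goes back to Calegari and Mazur \cite{CM}. We apply the genericity to the whole normal cone of $\cB$ in $Z$. Bertini's theorems then show that one blow-up resolves $Z$, and the invariants of $\cR$ are read off from the exceptional divisor. Schemes of ordinary flags are used in a similar way by Geraghty \cite{Ge} for local deformation rings.

\subsubsection*{Applications}
When $p$ is totally split in $F$, the Jacobian of the Frobenius eigenvalues with respect to the weights does not vanish on the family of Theorem~\ref{thmA} (Corollary~\ref{Linv}). This Jacobian is the higher rank form of Hida's expression \cite{Hi04} for the adjoint $\mathscr L$-invariant. In \S\ref{sec:examples} we construct Artin points of dimension $3^g$, for every $g$, to which Theorems~\ref{thmA} and \ref{thmC}(iii) apply.

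\subsubsection*{What is not proved}
All three theorems depend on Theorem~\ref{logs}, which is quoted from a preprint. A reader who does not accept it may read it as a hypothesis. The results fall short of a full higher rank version of \cite{BDS}, since reducible Artin points are not treated. Also, $W$ becomes reducible after a non-trivial base change. So at an irregular point, part (iii) of Theorem~\ref{thmC} does not feed back into part (i), and placing $x$ on $\cE$ over $F$ itself requires the residual automorphy assumed in (ii).

\subsection*{General notation}
We fix $\Qb\subset\Qb_p$ and normalize $\log_p p=0$. We write $\epsilon$ for the cyclotomic character, $\rG_L$ for the absolute Galois group of $L$, and $\rG_v=\rG_{F_v}$. Characters of $\rG_v$ are viewed as characters of $F_v^\times$. Cohomology is continuous. Coefficients lie in a finite extension $E$ of $\Q_p$, enlarged whenever needed. Projective bundles parametrize lines.

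\section{Ordinary deformations of Artin parameters}

\subsection{Local cohomology on the flag variety}
Let $U$ be a representation of $\rG_v$ with finite image. Local duality and the Euler characteristic formula give
\begin{equation}\label{eq:local}
 \rH^2(\rG_v,U)=0,\qquad \dim\rH^1(\rG_v,U)=d_v\dim U+\dim U^{\rG_v}.
\end{equation}
Such representations are semisimple, so $\rH^1$ is exact on them.

The finite group $r(\rG_v)$ lies in a maximal torus. Let $M_v$ be its connected centralizer, a reductive group with Lie algebra $\fg^{\rG_v}$. The fixed scheme $\Fl^{\rG_v}$ is smooth, with tangent spaces $(\fg/\fb)^{\rG_v}=\fg^{\rG_v}/\fb^{\rG_v}$. Hence the orbits of $M_v$ are open and closed in it, and $B\mapsto B\cap M_v$ identifies $\cB_v$ with the flag variety of $M_v$. The homomorphism $\chi_v:\rG_v\to B\to T$ has finite order, so it does not depend on $B\in\cB_v$.

Let $\cV_v$ be the subbundle of $\rH^1(\rG_v,\fg)\otimes\cO_{\cB_v}$ with fibres $\rH^1(\rG_v,\fb)$. Put
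\[ \rH^1_p=\bigoplus_{v\in\Sigma_p}\rH^1(\rG_v,\fg),\qquad
 \cV=\bigoplus_{v\in\Sigma_p}\cV_v\subset \rH^1_p\otimes\cO_\cB . \]
Projection from $\fb$ to $\ft=\mathrm{Lie}\,T$, followed by restriction to the units, gives a surjection
\begin{equation}\label{eq:dweight}
 \cV\longrightarrow\bigoplus_{v\in\Sigma_p}\Hom(\cO_{F_v}^\times,\ft)\otimes\cO_\cB .
\end{equation}
Its kernel $\cV^{\ur}$ has corank $m:=d\ell$.

\begin{lemma}\label{segre}
The top self-intersection of $\cO(1)$ on $\PP(\cV)$ is $e$. One has $e_v\geqslant1$, with equality if and only if $\cB_v$ is a point.
\end{lemma}
\begin{proof}
By \eqref{eq:local}, $\cV_v$ is a successive extension of a trivial bundle and of the bundles $\cL_\alpha^{\oplus m_{v,\alpha}}$. Thus $e_v=\int_{\cB_v} c(\cV_v)^{-1}$ and $e=\int_\cB c(\cV)^{-1}$. These top Segre numbers are the top self-intersections of $\cO(1)$ on $\PP(\cV_v)$ and $\PP(\cV)$.

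The space $\rH^1(\rG_v,\fg)$ has the direct summand $\Hom(\rG_v,\mathrm{Lie}\,M_v)\simeq(\mathrm{Lie}\,M_v)^{d_v+1}$. Let $X\in\mathrm{Lie}\,M_v$ be non-zero and regular semisimple. Then $(X,0,\dots,0)$ lies in a finite non-empty set of fibres of $\cV_v$. So the map $\PP(\cV_v)\to\PP(\rH^1(\rG_v,\fg))$ is generically finite, and $e_v$ is a positive multiple of the degree of its image.

If $\cB_v$ is a point, then $e_v=1$. Otherwise $M_v$ has a root $\beta$. The union of the fibres of $\cV_v$ projects onto the set of $(d_v+1)$-tuples lying in a common Borel subalgebra of $\mathrm{Lie}\,M_v$. For root vectors $X_{\pm\beta}$, this set contains $(X_\beta,0,\dots)$ and $(0,X_{-\beta},\dots)$ but not their sum. The image is therefore not linear, and $e_v\geqslant2$.
\end{proof}

\subsection{The deformation ring}\label{sec:ring}
From now on $\fg^{\rG_F}=0$, which is automatic when $W$ is irreducible. Let $S$ be a finite set of places containing $\Sigma_p$ and the ramified places of $r$. Consider continuous lifts of $r$ to Artinian local $E$-algebras with residue field $E$, unramified outside $S$, up to strict equivalence. They are pro-represented by a complete Noetherian local $E$-algebra $R$. The tangent space is $\rH^1(\rG_{F,S},\fg)$ and the obstructions lie in $\rH^2(\rG_{F,S},\fg)$. Fix a representative $r_R$ of the universal deformation.

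The tuples $(B_v)_v$ with $r_R(\rG_v)\subset B_v$ form a closed subscheme of $\Fl^{\Sigma_p}\times\Spec R$. As it is proper over a complete local ring, its connected components correspond to those of its closed fibre. Let $Z$ be the component with closed fibre $\cB$. The ring $\cO(Z)$ is local and finite over $R$, and there are tautological lifts $\psi_v:\rG_v\to T(\cO(Z))$ of the $\chi_v$. We define
\[ \cR=R\bigl[\alpha(\psi_v(g)) : \alpha>0,\ v\in\Sigma_p,\ g\in\rG_v\bigr]\subset\cO(Z_{\mathrm{red}}). \]
Let $\varLambda=E[[t_1,\dots,t_m]]$ be the universal deformation ring of $(\chi_v|_{\cO_{F_v}^\times})_v$. The $\psi_v$ make $\cO(Z)$ and $\cR$ into $\varLambda$-algebras. The map $Z_{\mathrm{red}}\to\Spec\cR$ is proper and dominant, hence surjective.

\subsection{The local model}
Let $R_p$ be the completed tensor product of the framed deformation rings of the $r|_{\rG_v}$, for $v\in\Sigma_p$. By \eqref{eq:local} it is a power series ring, with tangent space the space of cocycles $\rZ^1_p=\bigoplus_v\rZ^1(\rG_v,\fg)$. Define $Z_p$ over $R_p$ in the same way as $Z$ over $R$, so that $Z=Z_p\otimes_{R_p}R$. Let $\widetilde\cV\subset\rZ^1_p\otimes\cO_\cB$ be the inverse image of $\cV$.

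\begin{lemma}\label{model}
The scheme $Z_p$ is regular, and the normal bundle of its closed fibre $\cB$ is $\widetilde\cV$. The functions $t_j$ vanish on $\cB$, and their differentials are the coordinates of the composite of $\widetilde\cV\to\cV$ with \eqref{eq:dweight}.
\end{lemma}
\begin{proof}
All closed points of $Z_p$ lie on $\cB$. Let $b=(B_v)$ be one, which we may assume to be $E$-rational. Conjugate by a local section through $1$ of the orbit map $\bG^{\Sigma_p}\to\Fl^{\Sigma_p}$ at $b$. This identifies the completion of $Z_p$ at $b$ with a product of two factors: the completion of $\Fl^{\Sigma_p}$ at $b$, and the functor of $B_v$-valued lifts of the $r|_{\rG_v}$. The second factor is formally smooth since $\rH^2(\rG_v,\fb_v)=0$. So $Z_p$ is regular.

The map from the tangent space at $b$ to $\rZ_p^1$ has kernel the tangent space of $\cB$. Its image is the sum of $\bigoplus_v\rZ^1(\rG_v,\fb_v)$ and the coboundaries, which is $\widetilde\cV_b$. Finally, $\psi_v$ depends only on the second factor, where it is given by the projection $B_v\to T$.
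\end{proof}

\section{$p$-adic regulators and Galois cohomology}

\subsection{The transcendence input}
\begin{thm}[OpenAI \cite{OAI}]\label{logs}
If $p$-adic logarithms of non-zero algebraic numbers are linearly independent over $\Q$, then they are algebraically independent.
\end{thm}

A $\Qb_p$-point of an irreducible variety over $\Qb$ will be called \emph{generic} if it lies on no proper closed subvariety defined over $\Qb$. Dominant rational maps over $\Qb$ send generic points to generic points.

\subsection{An algebraic structure on local cohomology}
Let $w$ be the place of $H$ given by $\Qb\subset\Qb_p$, and let $D\subset\Gamma$ be its decomposition group. The functions $\log_p\circ\, g^{-1}$ for $g\in D$, together with $\ord_w$, form a basis of the continuous homomorphisms $H_w^\times\to E$. So for every $E[D]$-module $U$, local class field theory gives a functorial isomorphism
\begin{equation}\label{eq:coords}
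\begin{aligned}
 U\oplus U^D&\xrightarrow{\ \sim\ }\Hom_D(H_w^\times,U)=\rH^1(\Q_p,U),\\
 (u,u')&\longmapsto\Bigl[y\mapsto\sum_{g\in D}\log_p(g^{-1}y)\,gu+\ord_w(y)\,u'\Bigr].
\end{aligned}
\end{equation}
The class is unramified exactly when $u=0$. By Shapiro's lemma, $\rH^1_p=W\oplus W^D$. For $b\in\cB$, put $W_\fb=\bigoplus_v\Ind_{F_v}^{\Q_p}\fb_v$ and define $W_\fn$ likewise. Then
\begin{equation}\label{eq:fibres}
 \cV_b=W_\fb\oplus W_\fb^D,\qquad \cV_b^{\ur}=W_\fn\oplus W_\fb^D .
\end{equation}
We give $\rH^1_p$ the $\Qb$-structure inherited from $W$. By \eqref{eq:fibres}, the subbundles $\cV$ and $\cV^{\ur}$ are defined over $\Qb$.

\subsection{The position of the global classes}
For $y\in H^\times$ put $\Log y=\sum_{g\in\Gamma}\log_p(g^{-1}y)\,g\in E[\Gamma]$. Choose a Minkowski unit $\varepsilon$, that is, a unit fixed by $c$ whose conjugates span $\cO_H^\times\otimes\Q$. Choose $\pi\in H^D$ generating a power $w^h$ of $w$, with $h>0$. Put
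\[ \lambda=\Log\varepsilon,\qquad \mu=-h^{-1}\Log\pi . \]
Let $I\subset\Q[\Gamma]$ be the augmentation ideal, and let $\mathbf e_c$ and $\mathbf e_D$ be the averaging idempotents of $\langle c\rangle$ and $D$.

\begin{lemma}\label{generic}
The pair $(\lambda,\mu)$ is a generic point of the vector space $\mathbf e_cI\oplus\mathbf e_DI$.
\end{lemma}
\begin{proof}
We have $\Log(gy)=g\Log y$, and the norms of $\varepsilon$ and $\pi$ lie in $\pm p^{\Z}$. So $(\lambda,\mu)$ is an $E$-point of this space. The conjugates of $\varepsilon$ and $\pi$ span $\cO_H[1/p]^\times\otimes\Q$, on which the kernel of $\log_p$ is the line spanned by $p$. By Dirichlet's theorem, the coefficients of $\lambda$ and $\mu$ therefore span a $\Q$-vector space of dimension
\[ [\Gamma:\langle c\rangle]+[\Gamma:D]-2=\dim(\mathbf e_cI\oplus\mathbf e_DI). \]
The coordinates of $(\lambda,\mu)$ in a $\Q$-basis are thus $\Q$-linearly independent logarithms of algebraic numbers. Now apply Theorem~\ref{logs}.
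\end{proof}

\begin{prop}\label{global}
\begin{enumerate}
\item Localization identifies $\rH^1(\rG_{F,S},\fg)$ with
\[ L=\{(u,\mu u): u\in W,\ \lambda u=0\}\subset W\oplus W^D . \]
\item One has $\dim L=d(\nu+\ell)$, and $R$ is a power series ring over $E$.
\item If $W$ is irreducible, then $L$ is a generic point of the Grassmannian of $d(\nu+\ell)$-dimensional subspaces of $\rH^1_p$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) We have $\rH^1(F,\fg)=\rH^1(\Q,W)=\Hom_\Gamma(\rG_H,W)$. Since $\Z_p$-extensions are unramified outside $p$, this is also $\rH^1(\rG_{F,S},\fg)$. By class field theory, it is the space of continuous $\Gamma$-equivariant homomorphisms $f:(H\otimes\Q_p)^\times\to W$ which vanish on $\cO_H[1/p]^\times$. An equivariant $f$ is determined by its component at $w$, which is an arbitrary pair $(u,u')$ as in \eqref{eq:coords}. For $y\in H^\times$,
\[ f(y)=(\Log y)\,u+\sum_{g\in\Gamma/D}\ord_w(g^{-1}y)\,gu' . \]
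It suffices to test the vanishing on $\varepsilon$ and $\pi$. This gives $\lambda u=0$ and $u'=\mu u$.

(ii) As $W^\Gamma=0$, the ideal $I$ and the ring $\Q[\Gamma]$ have the same image in $\End W$. So some element of $\mathbf e_cI$ maps $W$ onto $W^c$, and by Lemma~\ref{generic} so does $\lambda$. Oddness gives $\dim W^c=d\nu$, whence $\dim L=d(2\nu+\ell)-d\nu$. The global Euler characteristic formula now yields $\rH^2(\rG_{F,S},\fg)=0$.

(iii) The map $I\otimes\Qb\to\End W$ is surjective. Hence $(\lambda,\mu)$ defines a generic point of $\Hom(W,W^c)\times\Hom(W,W^D)$. The formula in (i) defines a rational map from this space to the Grassmannian. It is dominant, because it reaches every subspace whose projection to $W$ is injective.
\end{proof}

\section{Local geometry of the deformation space}

By Proposition~\ref{global}, $R_p\to R$ is a surjection of power series rings. Its kernel is generated by a part $f_1,\dots,f_k$ of a regular system of parameters. The linear terms of the $f_i$ cut out a subspace $\widetilde L\subset\rZ^1_p$ which maps isomorphically onto $L$. Put $\delta=\sum_v(\ell+2\dim\cB_v)=\dim W^D$. By \eqref{eq:local},
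\[ \codim L=d\nu+\delta,\qquad \dim\cB+\operatorname{rank}\cV=d(\nu+\ell)+\delta . \]
Passing from $\rH^1_p$ to $\rZ^1_p$ adds the dimension of the coboundaries to both numbers. Therefore
\begin{equation}\label{eq:count}
 \dim\PP(\cV)-\codim L=\dim\PP(\widetilde\cV)-k=m-1 .
\end{equation}

\subsection{\'Etaleness at regular points}
\begin{proof}[Proof of Theorem~\ref{thmB}]
Here $\cB$ is a reduced point, so $Z$ is a closed subscheme of $\Spec R$. It is cut out in $Z_p$ by $k$ equations, so $\dim Z\geqslant m$ by Lemma~\ref{model} and \eqref{eq:count}. Its tangent space relative to $\varLambda$ is $L\cap\cV^{\ur}$. If this vanishes, then $\varLambda\to\cO(Z)$ is surjective, hence bijective for dimension reasons. The converse is clear.

Regularity gives $W_\fb^D=W^D$. So $L\cap\cV^{\ur}\simeq W_\fn\cap\ker\lambda$ by \eqref{eq:fibres}. Injectivity on $W_\fn$ is an open condition on $\mathbf e_cI$, defined over $\Qb$. By Lemma~\ref{generic}, it holds for $\lambda$ if and only if it holds for some element. This is \eqref{G}, since $W^\Gamma=0$.

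Let $N\subset\Gamma$ be the subgroup fixing the Galois closure of $F$; it contains $c$. Suppose that $\fg$ is irreducible under $N$. Then $W$ is the sum of $d$ translates $W_\sigma$ of $\fg$, each irreducible under $N$. Moreover $W_\fn=\bigoplus_\sigma (W_\fn\cap W_\sigma)$, and $\dim (W_\fn\cap W_\sigma)=\nu=\dim W_\sigma^c$. For each $\sigma$, the ring $\Qb[N]$ surjects onto $\End W_\sigma$. So the elements $a\in\Qb[N]$ for which $(1+c)a$ is injective on $W_\fn\cap W_\sigma$ form a dense open set. Any $a$ lying in all these sets satisfies \eqref{G}.

Suppose finally that $W=\bigoplus_iW_i$ with the $W_i$ irreducible and distinct. The elements $(1+c)a$ then realize all families of linear maps $W_i\to W_i^c$. So \eqref{G} asks for $\dim W_i^c$ linear forms on $W_i$, for each $i$, whose pull-backs together form a basis of $W_\fn^*$. Rado's theorem \cite{Ra} states that subspaces $A_1,\dots,A_q$ of a vector space admit linearly independent representatives if and only if $\dim\sum_{j\in J}A_j\geqslant\#J$ for all $J$. Apply it to the images of the $W_i^*$ in $W_\fn^*$, each repeated $\dim W_i^c$ times. With $W'$ the sum of the $W_i$ not involved in $J$, the conditions become
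\[ \dim W_\fn-\dim(W'\cap W_\fn)\geqslant\dim W^c-\dim(W')^c . \]
We conclude using $\dim W_\fn=\dim W^c$.
\end{proof}

\subsection{The projectivized normal cone}
For the rest of this section $W$ is irreducible. Define
\[ Y=\PP(\cV)\times_{\PP(\rH^1_p)}\PP(L). \]
It parametrizes a line of global classes together with a point $b\in\cB$ for which this line is ordinary.

\begin{prop}\label{cone}
The scheme $Y$ is non-empty, smooth of pure dimension $m-1$, and disjoint from $\PP(\cV^{\ur})$. The top self-intersection of $\cO(1)$ on $Y$ is $e$. If $m\geqslant2$, then $Y$ is geometrically irreducible.
\end{prop}
\begin{proof}
The morphism $\PP(\cV)\to\PP(\rH^1_p)$ is defined over $\Qb$. Its source is smooth and irreducible, and it is generically finite by Lemma~\ref{segre}. Consider a general linear subspace of the same dimension as $\PP(L)$. By Kleiman's transversality theorem \cite{Kl} and \eqref{eq:count}, its inverse image is smooth of dimension $m-1$, and it misses $\PP(\cV^{\ur})$, which has codimension $m$. The inverse image has degree $e>0$, so it is non-empty.

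Bertini's theorem \cite[Thm.~6.10]{Jo} says that the inverse image is irreducible when the codimension of the subspace is less than the dimension of the image of $\PP(\cV)$. This is the case when $m\geqslant2$.

All these properties hold on a dense open subset of the Grassmannian defined over $\Qb$. That subset contains $L$ by Proposition~\ref{global}(iii).
\end{proof}

\subsection{Resolution by one blow-up}
Let $\widetilde Z_p$ be the blow-up of $Z_p$ along $\cB$. By Lemma~\ref{model} it is regular, with exceptional divisor $\PP(\widetilde\cV)$. The ideal $\cI$ of this divisor is invertible and generated by the maximal ideal of $R_p$. Regard $f_1,\dots,f_k$ as sections of the line bundle $\cI$, and let $\widetilde Z\subset\widetilde Z_p$ be their common zero scheme. There is a projective morphism $\widetilde Z\to Z$, which is an isomorphism over $Z\smallsetminus\cB$.

\begin{prop}\label{blowup}
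The scheme $\widetilde Z$ is regular of pure dimension $m$, and it is irreducible if $m\geqslant2$. Its closed fibre is $Y$. This is a Cartier divisor whose ideal is generated by $t_1,\dots,t_m$.
\end{prop}
\begin{proof}
On $\PP(\widetilde\cV)$ the bundle $\cI$ restricts to $\cO(1)$, and each $f_i$ restricts to its linear term. So the closed fibre of $\widetilde Z$ is $\PP(\widetilde\cV)\times_{\PP(\rZ^1_p)}\PP(\widetilde L)$. This is $Y$, as both are the zero scheme on $\PP(L)\times\cB$ of the map $\cO(-1)\to(\rH^1_p\otimes\cO)/\cV$.

By properness, every closed point of $\widetilde Z$ lies on $Y$. Let $z$ generate $\cI$ at such a point. By Proposition~\ref{cone} and \eqref{eq:count}, the $k+1$ functions $z,f_1/z,\dots,f_k/z$ define a regular subscheme of codimension $k+1$ in $\widetilde Z_p$. They are therefore part of a regular system of parameters. It follows that $\widetilde Z$ is regular of dimension $m$ and that $Y$ is a Cartier divisor. Every connected component of $\widetilde Z$ meets $Y$, so $\widetilde Z$ is irreducible when $Y$ is.

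The $t_j$ are sections of $\cI$. By Lemma~\ref{model}, their common zeros on $Y$ are the points of $Y\cap\PP(\cV^{\ur})$, and this set is empty. So they generate $\cI$ on $\widetilde Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Since $\widetilde Z$ is reduced, we obtain a projective morphism $\varphi:\widetilde Z\to\Spec\cR$. It is surjective: non-closed points lift to $Z\smallsetminus\cB$, and $Y\neq\varnothing$. As $\cR$ is reduced, it embeds into $\cO(\widetilde Z)$. This proves (iii). The zero locus of the $t_j$ in $\Spec\cR$ is $\varphi(Y)$, which is the closed point. By completeness, $\cR$ is finite over $\varLambda$.

Let $\widetilde\Omega$ be the blow-up of $\Spec\varLambda$ at its closed point. By Proposition~\ref{blowup} there is a proper morphism $\widetilde Z\to\widetilde\Omega$ under which the exceptional divisor $\PP^{m-1}$ pulls back to $Y$. The induced map $Y\to\PP^{m-1}$ is given by sections of $\cO(1)$, so it has degree $e$. Every component of $Y$ dominates $\PP^{m-1}$, since either $Y$ is irreducible or $m=1$. The image of a component of $\widetilde Z$ is closed, irreducible and strictly contains $\PP^{m-1}$, so it is all of $\widetilde\Omega$. In particular $\cR$ is torsion-free over $\varLambda$.

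Base change $\widetilde Z$ to the discrete valuation ring of $\widetilde\Omega$ at the generic point of $\PP^{m-1}$. The result is proper and flat, with closed fibre of degree $e$. So the generic fibre of $\widetilde Z\to\Spec\varLambda$ is finite of degree $e$.

We claim that $\varphi$ is injective on geometric points above the generic point of $\Spec\varLambda$. Two points with the same image are given by Borel subgroups $B_v$ and $B'_v$ which contain the same image of $\rG_v$ and induce the same $\psi_v$. The two projections $B_v\cap B_v'\to T$ differ by the element of the Weyl group giving the relative position of $B_v$ and $B'_v$. At the generic weight, $\psi_v(\cO_{F_v}^\times)$ is Zariski dense in $T$. So this element is trivial and $B_v=B_v'$, proving the claim.

The generic fibres of $\widetilde Z$ and $\Spec\cR$ are finite and reduced in characteristic zero. By the claim and surjectivity, they are isomorphic. Hence $\varphi$ is birational and $\cR$ has generic rank $e$.

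The maximal ideal $\fm$ of $\cR$ vanishes on the reduced scheme $Y$, so $\fm\cO_{\widetilde Z}=(t_1,\dots,t_m)\cO_{\widetilde Z}$. This completes (ii). As $\varphi$ is proper and surjective, the valuative criterion shows that $\fm$ is integral over $(t_1,\dots,t_m)\cR$. The two ideals thus have the same multiplicity, which is the generic rank of $\cR$ over $\varLambda$. This proves (i).

If $\cB$ is regular, then $e=1$, and $\cR=\varLambda$ because $\varLambda$ is normal. Otherwise $e\geqslant2$ by Lemma~\ref{segre}, so $\cR$ is singular. This proves (iv).
\end{proof}

\subsection{Some values of the multiplicity}
Suppose that $M_v$ has a single positive root $\beta$. Then $\cB_v=\PP^1$ and $\deg\cL_\alpha=-\langle\alpha,\beta^\vee\rangle$, so
\[ e_v=\sum_{\alpha>0}m_{v,\alpha}\langle\alpha,\beta^\vee\rangle=2d_v\,\mathrm{ht}(\beta^\vee)+2 . \]
For $\PGL_n$, if the only coincidence is between the $i$-th and $j$-th characters, this is $2d_v|j-i|+2$. The multiplicity thus depends on the refinement.

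Suppose next that $\bG=\PGL_3$ and that $r(\rG_v)$ is trivial, and put $q=d_v+1$. Let $a$ and $b$ be the classes $-c_1(\cL_\alpha)$ of the simple roots, and let $\theta=a+b$. Then $ab=\theta^2$ and $\int\theta^3=6$. Therefore
\[ e_v=\int(1-2\theta+2\theta^2-\theta^3)^{-q}=8q^3-2q , \]
which is $60$ for $F_v=\Q_p$.

\section{Arithmetic applications}

\subsection{An $R=T$ theorem for unitary eigenvarieties}\label{sec:RT}
Let $x$ be an Artin point with representation $\rho$. Take $S$ to consist of $\Sigma_p$ and the places where $\rho$ or $K/F$ ramifies. Identify $\rG_v$ with the decomposition group of the chosen place of $K$ above $v$. For a complex conjugation $c\in\rG_F$, write
\begin{equation}\label{eq:pol}
 \rho(cgc)=\epsilon^{1-n}(g)\,A\,{}^t\!\rho(g)^{-1}A^{-1},\qquad {}^t\!A=A .
\end{equation}
The adjoint action of $\rG_K$ on $\mathfrak{sl}_n$ extends to $r:\rG_F\to\Aut(\mathfrak{sl}_n)$ by $r(c)X=-A\,{}^t\!XA^{-1}$. This $r$ is totally odd. It has finite image, so after conjugation it is defined over $\Qb$. The stable flags with the prescribed ordered characters form a product of flag varieties of the isotypic subspaces. They constitute a refinement $\cB$.

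Call a deformation $\rho'$ of $\rho$ \emph{polarized} if $\rho'^c\simeq\rho'^\vee\otimes\epsilon^{1-n}$. By Schur's lemma it then satisfies \eqref{eq:pol} for a symmetric lift of $A$, unique up to a scalar. So it gives a deformation of $r$, and also the anticyclotomic character $\vartheta=(\det\rho'/\det\rho)^{1/n}$ lifting $1$. Since $\mathrm{SL}_n\to\PGL_n$ is \'etale, this correspondence is bijective. Polarized deformations unramified outside $S$ are therefore represented by $R[[s]]$, where $s=(s_1,\dots,s_d)$ are coordinates for $\vartheta$. The map from $\prod_v\cO_{F_v}^\times$ to the Galois group of the anticyclotomic $\Z_p^d$-extension of $K$ has finite kernel and cokernel. So $\varLambda[[s]]$ is the completed local ring of the $nd$-dimensional weight space.

Under \eqref{U}, the eigenvariety $\cE$ is the generic fibre of Hida's ordinary Hecke algebra, with tame level hyperspecial at the inert places. We use the following facts from \cite[\S2, \S3.1]{Ge}.
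\begin{itemize}
\item The Hecke algebra is reduced, and it is finite and torsion-free over the Iwasawa algebra.
\item The space $\cE$ carries a pseudo-character $\tau$ of $\rG_K$ and characters $\psi_{v,1},\dots,\psi_{v,n}$ of $\rG_v$. Their values topologically generate its completed local rings. Up to a fixed shift, the weight is the restriction of the $\psi_{v,i}$ to the units.
\item At a Zariski dense set of points, $\tau$ is the trace of a polarized representation which is upper triangular on $\rG_v$ with diagonal $(\psi_{v,i})_i$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thmC}(i)]
Enlarge $S$ to contain the tame level; by Proposition~\ref{global} this does not change $R$. The ring $\cT=\widehat\cO_{\cE,x}$ is reduced, and it is finite and torsion-free over $\varLambda[[s]]$. As $\rho$ is irreducible, the theorems of Nyssen, Rouquier and Carayol show that $\tau$ is the trace of a polarized deformation $\rho_\cT$. This gives a map $R[[s]]\to\cT$.

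By density, $\tau|_{\rG_v}=\sum_i\psi_{v,i}$, and
\[ \tau\bigl(g\,(g_1-\psi_{v,1}(g_1))\cdots(g_n-\psi_{v,n}(g_n))\bigr)=0
 \qquad(g\in\rG_K,\ g_i\in\rG_v). \]
Since $\rho_\cT(\rG_K)$ spans the matrix algebra, the product of the $g_i-\psi_{v,i}(g_i)$ acts as zero.

Let $\mathfrak q$ be a minimal prime of $\cT$, and put $Q=\Frac(\cT/\mathfrak q)$. Let $J_i$ be the kernel of $\psi_{v,i}$ in $Q[\rG_v]$, and put $V_i=J_{i+1}\cdots J_n\,Q^n$. Then $V_0=0$, and $\rG_v$ acts on $V_i/V_{i-1}$ through $\psi_{v,i}$. These characters are distinct over $Q$, because $Q$ contains $\varLambda[[s]]$. Hence $(V_i)$ is a full flag.

These flags define a $Q$-point of the scheme of stable flags. Extend it to a valuation ring dominating $\cT/\mathfrak q$. The special point has the ordered characters of $x$, so it lies in $\cB$, and the $Q$-point lies in $Z$. Letting $\mathfrak q$ vary, we obtain a homomorphism $\cR\to\prod_{\mathfrak q}\Frac(\cT/\mathfrak q)$. It sends the generators of $\cR$ to values of the $\psi_{v,i}/\psi_{v,j}$, so it lands in $\cT$.

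The resulting map $\cR[[s]]\to\cT$ is surjective. Indeed its image contains the values of $\tau$, and each $\psi_{v,i}$ is recovered from the ratios and the determinant by extracting an $n$-th root. The source is a domain of dimension $nd$, by Theorem~\ref{thmA} or~\ref{thmB}; note that \eqref{U} forces $d(n-1)\geqslant2$. As $\dim\cT=nd$, the map is an isomorphism. The remaining assertions follow from the same two theorems.
\end{proof}

\subsection{Artin points as limits of cusp forms}
We use two results from \cite{BLGGT}. Let $p\geqslant2n+2$ and $\zeta_p\notin K$. Let $\bar\rho$ be totally odd, polarized, and irreducible over $K(\zeta_p)$. It is called \emph{ordinarily automorphic} if it comes from an ordinary, regular algebraic, polarized cuspidal representation of $\GL_n$ over $K$.
\begin{itemize}
\item If $\bar\rho$ is ordinarily automorphic, then so is every finitely ramified polarized lift which is de Rham and ordinary of regular weight \cite[Thm.~2.4.1]{BLGGT}.
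\item In any case $\bar\rho$ becomes ordinarily automorphic over a finite CM extension, which can be chosen linearly disjoint from any given finite extension \cite[Prop.~3.3.1]{BLGGT}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thmC}(ii) and (iii)]
Let $\cX$ be the rigid generic fibre of the polarized deformation ring of $\bar\rho$, unramified outside $S$. Its completed local ring at $\rho$ is $R[[s]]$, by \cite[Prop.~9.5]{Ki}. Let $\cY\to\cX$ be the Stein factorization of the space of stable flags over $\cX$. The diagonal characters descend to $\cY$, and $\cB$ defines a point $y\in\cY$. By the theorem on formal functions, $\widehat\cO_{\cY,y}=\cO(Z)[[s]]$. This ring is finite over $\varLambda[[s]]$ and has dimension $nd$, by Theorem~\ref{thmA} or~\ref{thmB}.

The weight map is therefore quasi-finite at $y$. It restricts to finite maps from arbitrarily small neighbourhoods of $y$ to balls around the weight of $y$, and these maps are surjective for dimension reasons. Multiply the $i$-th component of the weight of $y$ by $\epsilon^{(n-i)j!}$ and let $j\to\infty$. We obtain points $y_j\to y$. For large $j$, their representations $\rho_j$ are ordinary of regular weight, hence de Rham \cite[Lem.~3.1.4]{GG}.

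Under the assumptions of (ii), the $\rho_j$ are ordinarily automorphic. They are unramified at the inert places. Their conductors away from $p$ are bounded, since their Swan conductors are those of $\bar\rho$. By Labesse's descent \cite[Thm.~5.4]{La}, they occur on the definite unitary group at a fixed tame level. So they define points of a single $\cE$, with the characters of $y_j$, because the order of the characters is dictated by their Hodge--Tate weights. Every relation in the Hecke algebra is then satisfied by the eigenvalues of each $y_j$, and so by their limit. This means that $x\in\cE$.

For (iii), choose a totally positive $a\in F$ such that $F(\sqrt a)$ and $K$ have the same completions at all places of $S$. Adjoin $\sqrt a$ and a second totally real square root. Making both ramified at new auxiliary primes ensures linear disjointness from the field cut out by $\bar\rho$ and $\zeta_p$. Over the resulting field, and over every totally real extension of it, \eqref{U} holds and all places above $S$ split in the CM extension. By the second result above, we can extend further so that $\bar\rho$ becomes ordinarily automorphic, while keeping the other hypotheses. The argument for (ii) then applies to the restrictions of the $\rho_j$.
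\end{proof}

\subsection{Non-vanishing of the adjoint $\mathscr L$-invariant in the family}
Assume that $p$ is totally split in $F$. For $v\in\Sigma_p$ and $\alpha$ a simple root, put
\[ u_{v,\alpha}=\log\bigl(\alpha(\psi_v(p))/\alpha(\chi_v(p))\bigr)\in\cR . \]

\begin{cor}\label{Linv}
Suppose that $W$ is irreducible and $d\ell\geqslant2$. Then the $u_{v,\alpha}$ form a system of parameters of $\cR$, and $\det(\partial u_{v,\alpha}/\partial t_j)\neq0$ in $\Frac\cR$.
\end{cor}
\begin{proof}
As $\log_pp=0$, formula \eqref{eq:coords} shows that the differentials of the $u_{v,\alpha}$ cut out the subbundle of $\cV$ with fibres $W_\fb\oplus W_\fn^D$. It has corank $m$ and is defined over $\Qb$. The proof of Proposition~\ref{cone} shows that $Y$ misses its projectivization. So the $u_{v,\alpha}$ generate the ideal of $Y$ in $\widetilde Z$, and $\cR$ is a finite extension of $E[[u_{v,\alpha}]]$. Both this extension and $\cR/\varLambda$ are generically \'etale. Hence $(du_{v,\alpha})$ and $(dt_j)$ are two bases of the module of continuous differentials of $\cR$, tensored with $\Frac\cR$.
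\end{proof}

\subsection{Examples in unbounded rank}\label{sec:examples}
\begin{prop}
Let $n=3^g$ with $g\geqslant1$, and let $K=\Q(\sqrt{-3})$. There is a totally odd $r:\rG_\Q\to\Aut(\mathfrak{sl}_n)(\Qb)$ with finite image which acts irreducibly on $\mathfrak{sl}_n$. For all large primes $p\equiv1\pmod 3$, Theorems~\ref{thmA} and \ref{thmC}(iii) apply to each of its refinements. Regular and irregular refinements each occur for a set of primes of positive density.
\end{prop}
\begin{proof}
Let $P$ be the extraspecial group of order $3^{2g+1}$ and exponent $3$, so that $\Aut P=\F_3^{2g}\rtimes\mathrm{GSp}_{2g}(\F_3)$. The quotient of $\Qb[P]$ attached to a non-trivial central character is the algebra of $n\times n$ matrices. An automorphism $\sigma$ of multiplier $\pm1$ acts on its Lie algebra by $\gamma\mapsto\pm\sigma(\gamma)^{\pm1}$, for $\gamma\in P$. This action is outer exactly when the multiplier is $-1$.

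The space $\mathfrak{sl}_n$ is a sum of lines indexed by the non-zero vectors of $\F_3^{2g}$. The inner automorphisms of $P$ act on these lines by distinct characters, and $\mathrm{Sp}_{2g}(\F_3)$ permutes them transitively. So $\mathfrak{sl}_n$ is irreducible.

The $3$-torsion of a general hyperelliptic Jacobian gives, by Hilbert's irreducibility theorem, a surjection $\rG_\Q\to\mathrm{GSp}_{2g}(\F_3)$ with cyclotomic multiplier. It lifts to a surjection onto $\Aut P$, because split embedding problems with abelian kernel are properly solvable over $\Q$. This defines $r$. Complex conjugation acts as an outer involution. As $n$ is odd, its fixed algebra is $\mathfrak{so}_n$, so $r$ is totally odd.

By Tate's theorem $\rH^2(\rG_K,\Q_3/\Z_3)=0$. Since $[K:\Q]$ is prime to $3$, it follows that $r$ lifts to $(\mu_{3^\infty}\cdot\mathrm{SL}_n)\rtimes\Z/2$, where $\Z/2$ acts by transpose-inverse. Restriction to $\rG_K$ gives a conjugate self-dual Artin representation $\rho_0$, and we take $\rho=\rho_0\otimes\epsilon^{(1-n)/2}$. A large prime $p\equiv1\pmod3$ splits in $K$ and is unramified in $\rho_0$, so $\rho$ is locally a sum of characters. The image of $\rho_0$ over $K(\zeta_p)$ still contains $P$ up to scalars. Hence $\bar\rho$ is irreducible over $K(\zeta_p)$.

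Primes which split completely in the field cut out by $r$ give irregular refinements. On the other hand, a cyclic subgroup of order $n+1$ of $\mathrm{SL}_2(\F_n)\subset\mathrm{Sp}_{2g}(\F_3)$ has $n-1$ orbits on the non-zero vectors. A generator therefore fixes a subspace of $\mathfrak{sl}_n$ of dimension at most $n-1$, so it is regular semisimple. Chebotarev's theorem concludes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).
\bibitem{BD} J.~Bella\"iche and M.~Dimitrov, \emph{On the eigencurve at classical weight $1$ points}, Duke Math. J. 165 (2016).
\bibitem{BDF} A.~Betina, S.~Deo and F.~Fit\'e, \emph{On the Hilbert eigenvariety at exotic and CM classical weight $1$ points}, 2021.
\bibitem{BeD} A.~Betina and M.~Dimitrov, \emph{Geometry of the eigencurve at CM points and trivial zeros of Katz $p$-adic $L$-functions}, Adv. Math. 384 (2021).
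\bibitem{BDP} A.~Betina, M.~Dimitrov and A.~Pozzi, \emph{On the failure of Gorensteinness at weight $1$ Eisenstein points of the eigencurve}, Amer. J. Math. 144 (2022).
\bibitem{BDS} A.~Betina, M.~Dimitrov and S.-C.~Shih, \emph{Eisenstein points on the Hilbert cuspidal eigenvariety}, arXiv preprint, 2023.
\bibitem{BMP} A.~Betina, A.~Maksoud and A.~Pozzi, \emph{The eigencurve at crystalline points with scalar Frobenius and Gross--Stark regulators}, preprint, 2025.
\bibitem{CM} F.~Calegari and B.~Mazur, \emph{Nearly ordinary Galois deformations over arbitrary number fields}, J. Inst. Math. Jussieu 8 (2009).
\bibitem{DLR} H.~Darmon, A.~Lauder and V.~Rotger, \emph{First order $p$-adic deformations of weight one newforms}, in $L$-functions and automorphic forms, Springer, 2017.
\bibitem{GG} T.~Gee and D.~Geraghty, \emph{Companion forms for unitary and symplectic groups}, Duke Math. J. 161 (2012).
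\bibitem{Ge} D.~Geraghty, \emph{Modularity lifting theorems for ordinary Galois representations}, Math. Ann. 373 (2019).
\bibitem{Hi86} H.~Hida, \emph{Galois representations into $\GL_2(\Z_p[[X]])$ attached to ordinary cusp forms}, Invent. Math. 85 (1986).
\bibitem{Hi04} H.~Hida, \emph{Greenberg's $\mathcal L$-invariants of adjoint square Galois representations}, Int. Math. Res. Not. (2004).
\bibitem{Jo} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.
\bibitem{Ki} M.~Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).
\bibitem{Kl} S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974).
\bibitem{La} J.-P.~Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, in On the stabilization of the trace formula, International Press, 2011.
\bibitem{OAI} OpenAI, preprint on the algebraic independence of $p$-adic logarithms, December 2026, Theorem~1.1. Quoted here as reported in \emph{Arithmetic Tensor Geometry and the Cost of Sharing Information}, arXiv:2612.21913; see also arXiv:2612.39936.
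\bibitem{Ra} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942).
\end{thebibliography}

\end{document}
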